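\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Remark on Notation}

\newcommand{\N}{\mathbb N}
\newcommand{\bM}{\mathbb M}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
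\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\W}{\mathscr P}
\newcommand{\ii}{\mathrm i}
\newcommand{\ulim}{\lim\nolimits_{\mathfrak u}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator*{\opt}{opt}

\begin{document}

\title[Propagation of Chaos of Every Order]{Set-Valued Propagation of Chaos of Every Order\\ for controlled McKean--Vlasov SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a transfer principle for interacting particle systems with several decision makers. Every quantity built from the law of the empirical distribution by continuous operations and finitely many suprema and infima over open-loop controls, in any order, converges to its mean field counterpart. More generally, the sets of attainable laws, the sets of such sets, and so on, converge in the iterated Hausdorff metrics. The particles solve path-dependent SPDEs with Lipschitz coefficients and an arbitrary strongly continuous semigroup. Both the individual and the common volatility may be controlled and degenerate. No convexity, monotonicity or Isaacs condition is imposed. The limit model contains a public randomization, without which the result is false. As applications, we obtain mean field limits for robust control, for sets of approximate Nash equilibria between large teams, and for pessimistic Stackelberg games with non-unique equilibria.
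\end{abstract}

\maketitle

\section{Introduction}

Mean field control is meant to describe the optimization of large finite populations, and this interpretation rests on limit theorems. For one decision maker, general theorems were proved by Lacker \cite{L17} and, with common noise, by Djete, Possama\"i and Tan \cite{DPT}; see also \cite{BT}. Criens and Ritter \cite{CR} treated path-dependent McKean--Vlasov stochastic partial differential equations (SPDEs) of the kind studied in \cite{CGKPR}. They showed that the set of all attainable laws of the empirical distribution converges in the Hausdorff metric, and called this \emph{set-valued propagation of chaos}. It yields the convergence of values with a single supremum, which can be taken over controls or over uncertain models.

Many problems involve more than one supremum. Control under model uncertainty is a sup-inf problem. A leader who guards against the worst equilibrium of her followers solves a sup-inf problem whose constraint contains another supremum. Here it is not enough to know the set of all outcomes. For each choice of the first player, one has to know which outcomes are left to the second. In this paper we prove a limit theorem for any finite number of such alternations.

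To describe it, consider the particles
\[
dX^i_t=AX^i_t\,dt+b(t,X^i_{\cdot\wedge t},\alpha^i_t,m_t)\,dt+\sigma(t,X^i_{\cdot\wedge t},\alpha^i_t,m_t)\,d(W^i,B)_t,\qquad i=1,\dots,n,
\]
where $m_t$ is the empirical distribution of stopped paths and actions, and $B$ is a common noise, which may be absent. The control $\alpha=(\alpha_1,\dots,\alpha_k)$ has $k$ components. Each may depend on the noises of all particles, and no symmetry is required. Let $\Lambda^n(\alpha)$ be the law of the empirical distribution of paths and controls. We show that, for continuous $\Psi$,
\begin{equation}\label{eq:intro}
\lim_{n\to\infty}\ \sup_{\alpha_1}\inf_{\alpha_2}\sup_{\alpha_3}\cdots\,\Psi(\Lambda^n(\alpha))
=\sup_{\alpha_1}\inf_{\alpha_2}\sup_{\alpha_3}\cdots\,\Psi(\Lambda^\infty(\alpha)).
\end{equation}
The right-hand side refers to the McKean--Vlasov equation in strong formulation, with one additional public Brownian motion that does not enter the coefficients. This \emph{sunspot} cannot be omitted, even for two players and no common noise (Example~\ref{ex:sun}).

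Behind \eqref{eq:intro} is a statement about sets. Varying $\alpha_k$ gives a set of laws, varying $\alpha_{k-1}$ then gives a set of sets of laws, and so on. All these objects converge (Theorem~\ref{thm:main}). The first level is set-valued propagation of chaos in the sense of \cite{CR}, for open-loop controls.

Let us place this in the literature. Limits of open-loop Nash equilibria of $n$ small players were characterized by Lacker \cite{L16} and Fischer \cite{F}, and sets of equilibrium values were studied by Iseri and Zhang \cite{IZ}. That such limits can carry randomness beyond the common noise is a main point of \cite{L16}. For hierarchical problems, the closest result we know is due to Djete \cite{D}. He proves convergence for a principal who may select the equilibrium of her agents, with closed-loop controls and uncontrolled nondegenerate volatility. Approximation results for other Stackelberg models and for games between teams are in \cite{BHWY,BCR,SKM}. A pessimistic leader in a discrete mean field model is considered in \cite{GHZ}. Zero-sum McKean--Vlasov games with non-anticipating strategies obey a dynamic programming principle \cite{CP}. The open-loop values in \eqref{eq:intro} do not obey the usual one, as Li, Zhang and Zhu \cite{LZZ} explain in their work on robust leaders. We are not aware of an earlier general limit theorem for them, even for $k=2$ in one dimension.

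The proof is a back-and-forth argument. We pass to an ultraproduct of the particle systems and an ultrapower of the mean field model, and show that every move in one can be answered in the other in a way that allows further moves. The method comes from model theory. Its use for filtered spaces is due to Hoover and Keisler \cite{HK}, see also \cite{FK}, who match iterated conditional expectations. Two further phenomena have to be dealt with here.

First, suppose that a player assigns a sign to each particle at time $1/2$. She can toss independent coins, or multiply a balanced deterministic pattern by a single coin. In both cases a randomly chosen particle sees a fair sign independent of the past, and the empirical distributions have the same limit. In the second case only, an opponent can play the pattern in advance and obtain an empirical correlation of modulus one. We detect such structure by conditioning on the individual past together with the common future. Joins of $\sigma$-fields in ultraproducts are used similarly in the hypergraph theory of Elek and Szegedy \cite{ES}.

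Second, rapidly oscillating volatility controls create new noise, as is familiar from martingale measures \cite{EM}. A later player can correlate with these oscillations, so we cannot replace them by relaxed controls. We keep them as random variables, together with the stochastic integral and its adjoint. The main work is an extension theorem that respects all of this structure (Proposition~\ref{prop:ext}).

Section~\ref{sec:main} contains the setting and the main theorem, and Section~\ref{sec:games} the applications to games. Section~\ref{sec:proof} is devoted to the proofs. An estimate for stochastic convolutions is deferred to the appendix.

\begin{notation}
The value of the constant $C$ may vary. We write $\W^p(E)$ for the $p$-Wasserstein space over a Polish metric space $E$. All statements about $\sigma$-fields, including countable generation, are understood modulo null sets.
\end{notation}

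\section{Propagation of Chaos of Every Order}\label{sec:main}

Let $A$ generate a strongly continuous semigroup $(S_t)$ on a separable Hilbert space $H$. The time horizon is $1$, and $\Omega:=C([0,1];H)$ carries the uniform norm. Let $L$ be an at most countable, possibly empty, index set for the common noise, and put $U:=\ell^2(\N\sqcup L)$. The action space $F=F_1\times\dots\times F_k$ is a product of nonempty compact metric spaces. Each index $r\le k$ is declared either \emph{individual} or \emph{common}.

Fix $\gamma\in(0,1/2)$, $p>1/\gamma$, an initial law $\nu\in\W^p(H)$, and a Borel function $\kappa\ge0$ with $\int_0^1u^{-2\gamma}\kappa(u)^2\,du<\infty$. Set
\[
\Theta:=[0,1]\times\Omega\times F\times\W^p(\Omega\times F),\qquad
w(t,\omega,a,m):=1+\|\omega\|+\Big(\int\|y\|^p\,m(dy,da')\Big)^{1/p}.
\]
The coefficients are maps $b\colon\Theta\to H$ and $\sigma\colon\Theta\to L(U,H)$.

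\begin{condition}\label{cond}
\begin{enumerate}
\item[\textup{(i)}] The map $b$ is continuous. For $u\in(0,1]$, the map $S_u\sigma$ takes Hilbert--Schmidt values and is continuous for the Hilbert--Schmidt norm.
\item[\textup{(ii)}] We have $\|b\|_H\le Cw$ and $\|S_u\sigma\|_{\rm HS}\le\kappa(u)w$.
\item[\textup{(iii)}] Let $\lambda\in\W^p(\Omega\times\Omega\times F)$, and let $m,\tilde m$ be its images under $(y,\tilde y,a)\mapsto(y,a)$ and $(y,\tilde y,a)\mapsto(\tilde y,a)$. For $\theta=(t,\omega,a,m)$ and $\tilde\theta=(t,\tilde\omega,a,\tilde m)$,
\[
\|b(\theta)-b(\tilde\theta)\|_H\le C\Delta,\qquad \|S_u(\sigma(\theta)-\sigma(\tilde\theta))\|_{\rm HS}\le\kappa(u)\Delta,
\]
where $\Delta:=\|\omega-\tilde\omega\|+(\int\|y-\tilde y\|^p\,d\lambda)^{1/p}$.
\end{enumerate}
\end{condition}

For $n\in\N$, take independent $\xi^1,\dots,\xi^n,W^1,\dots,W^n,B$, where $\xi^i\sim\nu$, and $W^i=(W^{i,l})_{l\in\N}$ and $B=(B^l)_{l\in L}$ are cylindrical Brownian motions. Let $(\cG^n_t)$ be the augmented filtration they generate. The set $\cA^n$ of controls consists of all predictable $F^n$-valued processes $\alpha=(\alpha^i_r)_{i\le n,\,r\le k}$ such that $\alpha^i_r$ does not depend on $i$ when $r$ is common. The particles solve
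\begin{equation}\label{eq:n}
\begin{gathered}
X^i_t=S_t\xi^i+\int_0^tS_{t-s}b(\theta^i_s)\,ds+\int_0^tS_{t-s}\sigma(\theta^i_s)\,d(W^i,B)_s,\\
\theta^i_s=(s,X^i_{\cdot\wedge s},\alpha^i_s,m_s),\qquad m_s=\frac1n\sum_{j=1}^n\delta_{(X^j_{\cdot\wedge s},\alpha^j_s)}.
\end{gathered}
\end{equation}

For the limit, take independent $\xi,W,B$ as above and a further independent real Brownian motion $\beta$. Let $(\cF^\infty_t)$ be the augmented filtration of $(\xi,W,B,\beta)$, and $(\cG^\infty_t)$ that of $(B,\beta)$. The set $\cA^\infty$ consists of all $(\cF^\infty_t)$-predictable $F$-valued processes whose common components are $(\cG^\infty_t)$-predictable. The state solves
\begin{equation}\label{eq:mf}
\begin{gathered}
X_t=S_t\xi+\int_0^tS_{t-s}b(\theta_s)\,ds+\int_0^tS_{t-s}\sigma(\theta_s)\,d(W,B)_s,\\
\theta_s=(s,X_{\cdot\wedge s},\alpha_s,m_s),\qquad m_s=\Law(X_{\cdot\wedge s},\alpha_s\mid\cG^\infty_s).
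\end{gathered}
\end{equation}
Both equations have unique solutions with $E\|X\|^p<\infty$, see Section~\ref{sec:state}. Controls that agree $P\otimes dt$-a.e.\ are identified.

Every $\alpha\in\cA^\infty$ can be written as $\alpha_t=\mathfrak a(t,\xi,W,B,\beta)$ with a Borel predictable functional $\mathfrak a$ whose common components depend only on $(t,B,\beta)$. Its \emph{$n$-particle copy} $\alpha^{[n]}\in\cA^n$ gives particle $i$ the action $\mathfrak a(t,\xi^i,W^i,B,W^{1,1})$. Thus each particle uses its own data and public signals only.

Let $\bM$ be the compact space of probability measures on $[0,1]\times F$ with uniform time marginal. Put $M^i:=\delta_{\alpha^i_t}(da)dt$ and $M:=\delta_{\alpha_t}(da)dt$.

\begin{definition}
For $n\in\N\cup\{\infty\}$, the \emph{outcome} of $\alpha\in\cA^n$ is $\Lambda^n(\alpha):=\Law(\mu^n)\in\W^p(\W^p(\Omega\times\bM))$, where
\[
\mu^n:=\frac1n\sum_{i=1}^n\delta_{(X^i,M^i)},\qquad\mu^\infty:=\Law(X,M\mid\cG^\infty_1).
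\]
\end{definition}

By part (i) of the theorem below, the closure of the set of all outcomes is compact. We regard $\Lambda=(\Lambda^n)_{n\le\infty}$ as taking values in this space.

\begin{definition}\label{def:obs}
Consider families $V=(V^n)_{n\le\infty}$ of maps $V^n\colon\cA^n\to E$ into a compact metric space $E=E_V$. The \emph{observables} form the smallest class of such families that contains $\Lambda$ and is stable under the following operations.
\begin{enumerate}
\item[\textup{(a)}] Applying a continuous map to finitely many observables.
\item[\textup{(b)}] Passing, for $r\le k$ and $s\in[0,1)$, from $V$ to
\[
(\mathsf R_{r,s}V)^n(\alpha):=\operatorname{cl}\big\{V^n(\tilde\alpha)\colon\tilde\alpha\in\cA^n\text{ differs from }\alpha\text{ only in component }r\text{ on }(s,1]\big\}.
\]
This takes values in the space of nonempty compact subsets of $E$ with the Hausdorff metric.
\end{enumerate}
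\end{definition}

We can now state our main result.

\begin{theorem}\label{thm:main}
Suppose that Condition~\ref{cond} holds.
\begin{enumerate}
\item[\textup{(i)}] The set $\{\Lambda^n(\alpha)\colon n\le\infty,\ \alpha\in\cA^n\}$ is relatively compact in $\W^p(\W^p(\Omega\times\bM))$.
\item[\textup{(ii)}] For every observable $V$ and every $\alpha\in\cA^\infty$,
\[
V^n(\alpha^{[n]})\to V^\infty(\alpha),\qquad n\to\infty.
\]
\end{enumerate}
In particular, the iterated sets $\cU^n:=(\mathsf R_{1,0}\cdots\mathsf R_{k,0}\Lambda)^n$, which do not depend on a control, converge to $\cU^\infty$ in the $k$-fold iterated Hausdorff metric.
\end{theorem}

\begin{corollary}\label{cor:values}
Suppose that Condition~\ref{cond} holds, and let $\Psi$ be a continuous real function of the outcome. Let each $\opt$ below be a supremum or an infimum. Then
\[
v^n:=\opt_{\alpha_1}\cdots\opt_{\alpha_k}\Psi(\Lambda^n(\alpha))\longrightarrow v^\infty.
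\]
If $\alpha_1$ is $\eps$-optimal for the first player in the limit problem, then $\alpha_1^{[n]}$ is $(\eps+o(1))$-optimal in the $n$-particle problem, where the other players use arbitrary controls.
\end{corollary}

\begin{proof}
The maximum and the minimum of a compact set of reals are continuous for the Hausdorff metric. Hence $\opt_{\alpha_r}\cdots\opt_{\alpha_k}\Psi(\Lambda)$ is an observable for every $r$. Apply Theorem~\ref{thm:main} with $r=1$ and $r=2$.
\end{proof}

\begin{example}\label{ex:sun}
The sunspot is needed. Let $L=\varnothing$, $b=\sigma=0$, and take two individual controls with values in $[-1,1]$. Let $x$ be the average of $\alpha_1$ over the population and over $(1/2,1]$, and let $y$ be that of $\alpha_2$ over the population and over $(0,1/2]$. Consider $\sup_{\alpha_1}\inf_{\alpha_2}E(x-y)^2$.

The choice $\alpha_2=0$ bounds the value by $1$. The first player can play $0$ until time $1/2+\delta$, and then the sign of $W^{1,1}_{1/2+\delta}-W^{1,1}_{1/2}$ for all particles. Then $x=\pm(1-2\delta)$ is centered and independent of $y$. So $v^n=1$ for every $n$. If $\beta$ is deleted from the limit model, $x$ is deterministic, the second player takes $\alpha_2\equiv x$, and the value is $0$.
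\end{example}

\begin{remark}
(i) The Hausdorff convergence in \cite{CR} is proved for feedback controls under comparable growth and Lipschitz conditions, a convexity condition, and a compactness or spectral condition on $(S_t)$. The last two are not needed here. On the other hand, the compactness and upper limit statements of \cite{CR} hold without Lipschitz conditions.

(ii) Common components describe major players or regulators. With $s>0$, the operation $\mathsf R_{r,s}$ covers games in which the players revise their controls in turn at finitely many dates.

(iii) We obtain no rate, and the number of alternations is fixed as $n\to\infty$. The theorem makes no assertion about closed-loop Nash equilibria or about strategies that react continuously in time.
\end{remark}

\section{Mean Field Limits for Nash and Stackelberg Games}\label{sec:games}

Throughout this section we impose Condition~\ref{cond}. First, let player $r\le k$ choose $\alpha_r$ and maximize a continuous function $\Psi_r$ of the outcome. Taking for $H$ a product space, this includes games between teams of $n$ members each. Define
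\[
e^n(\alpha):=\max_{r\le k}\Big[\sup_{\tilde\alpha_r}\Psi_r(\Lambda^n(\tilde\alpha_r,\alpha_{-r}))-\Psi_r(\Lambda^n(\alpha))\Big],\qquad
\mathsf N^n(\eps):=\operatorname{cl}\{\Lambda^n(\alpha)\colon e^n(\alpha)<\eps\}.
\]

\begin{theorem}
For all but countably many $\eps>0$, the sets $\mathsf N^n(\eps)$ of $\eps$-Nash outcomes converge to $\mathsf N^\infty(\eps)$ in the Hausdorff metric. If $\mathsf N^\infty(\eps)$ is empty, this means that $\mathsf N^n(\eps)$ is eventually empty.
\end{theorem}

\begin{proof}
The pair $(\Lambda,e)$ is an observable, so the closures of its ranges converge. Therefore every point of $\mathsf N^\infty(\eps)$ is a limit of points of $\mathsf N^n(\eps)$, and every accumulation point of such points lies in $\bigcap_{\eps'>\eps}\mathsf N^\infty(\eps')$. This intersection equals $\mathsf N^\infty(\eps)$ whenever the monotone functions $1\wedge\operatorname{dist}(x,\mathsf N^\infty(\cdot))$, with $x$ in a countable dense set, are all continuous at $\eps$. Compactness gives the claim.
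\end{proof}

Next, let $k=2$. A leader chooses $\alpha_1$, which may be individual or common. The second component is individual, and follower $i$ chooses $\alpha^i_2$ to maximize $J^i(\alpha):=E[g(X^i,M^i,\mu^n)]$, where $g$ is bounded and continuous. As in \cite{L16}, we measure the distance from equilibrium by the average regret
\[
\varrho^n(\alpha):=\frac1n\sum_{i=1}^n\Big[\sup_{\tilde\alpha^i_2}J^i(\alpha_1,(\tilde\alpha^i_2,\alpha_2^{-i}))-J^i(\alpha)\Big].
\]
Its mean field version is
\begin{equation}\label{eq:regret}
\varrho^\infty(\alpha):=\sup_{\tilde\alpha_2}E[g(\tilde X,\tilde M,\mu^\infty)]-E[g(X,M,\mu^\infty)],
\end{equation}
where $(\tilde X,\tilde M)$ belongs to the control $(\alpha_1,\tilde\alpha_2)$, while $m$ and $\mu^\infty$ remain those generated by $\alpha$. The payoff $\Psi$ of the leader is continuous, normalized to take values in $[0,1]$. Her pessimistic and optimistic values are
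\[
\underline v^n(\eps):=\sup_{\alpha_1}\ \inf_{\alpha_2\colon\varrho^n(\alpha)<\eps}\Psi(\Lambda^n(\alpha)),\qquad
\overline v^n(\eps):=\sup_{\alpha_1}\ \sup_{\alpha_2\colon\varrho^n(\alpha)<\eps}\Psi(\Lambda^n(\alpha)),
\]
with $\inf\varnothing=1$ and $\sup\varnothing=0$.

\begin{theorem}\label{thm:stack}
We have $\underline v^n(\eps)\to\underline v^\infty(\eps)$ at every continuity point $\eps>0$ of the monotone function $\underline v^\infty$. In particular,
\[
\lim_{\eps\downarrow0}\liminf_{n\to\infty}\underline v^n(\eps)=\lim_{\eps\downarrow0}\limsup_{n\to\infty}\underline v^n(\eps)=\lim_{\eps\downarrow0}\underline v^\infty(\eps).
\]
The same holds for $\overline v$.
\end{theorem}

\begin{proof}
The pair $(X,\tilde X)$ solves an equation on $H\times H$ with three controls that again satisfies Condition~\ref{cond}. Let $\hat\varrho^n$ be defined by \eqref{eq:regret} in the $n$-particle version of this doubled system, averaging over the particles. Then $\hat\varrho$ is an observable, $\hat\varrho^\infty=\varrho^\infty$, and $\sup_\alpha|\varrho^n-\hat\varrho^n|\to0$ by Lemma~\ref{lem:regret} below.

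For $0<\eps_1<\eps_2$, take a continuous $\chi$ with values in $[0,1]$ that vanishes up to $\eps_1$ and equals $1$ from $\eps_2$ on. By Theorem~\ref{thm:main},
\[
u^n:=\sup_{\alpha_1}\inf_{\alpha_2}\max\{\Psi(\Lambda^n),\chi(\hat\varrho^n)\}\to u^\infty\in[\underline v^\infty(\eps_2),\underline v^\infty(\eps_1)].
\]
For large $n$, we have $\underline v^n(\eps)\le u^n$ if $\eps_2<\eps$, and $\underline v^n(\eps)\ge u^n$ if $\eps<\eps_1$. Let $\eps_1,\eps_2\to\eps$ from either side. For $\overline v$, use the supremum of $\min\{\Psi,1-\chi(\hat\varrho)\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Sections~\ref{sec:frames}--\ref{sec:ext} concern only the filtrations and the noises. The state equation enters in Section~\ref{sec:state}.

\subsection{Tagged Particles and Ultraproducts}\label{sec:frames}

For $n\in\N$, add to the $n$-particle space an independent \emph{tag} $\iota$, uniform on $\{1,\dots,n\}$, and set
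\[
\cF^n_t:=\cG^n_t\vee\sigma(\iota),\qquad\xi:=\xi^\iota,\qquad W:=W^\iota,\qquad\beta:=W^{1,1}.
\]
Via $\alpha\mapsto\alpha^\iota$, individual controls are exactly the $(\cF^n_t)$-predictable processes, and common controls are the $(\cG^n_t)$-predictable ones. The process $X^\iota$ solves \eqref{eq:mf} with $\cG^n$ in place of $\cG^\infty$. So all $n\le\infty$ can be treated in the same notation.

Let $\Sigma_n$ be the product of the $n$-th probability space with $((0,1],dt)$. Write $\tau$ for the time coordinate, and $\cP^n,\cC^n$ for the predictable $\sigma$-fields of $(\cF^n_t)$ and $(\cG^n_t)$. Let $(Z^l)_{l\in\mathbb L}$ list the coordinates of $W,B,\beta$, and call $l$ \emph{common} if it belongs to $B$ or $\beta$. The unit vectors of $\ell^2(\mathbb L)$ are $e_l$, and $h^c$ is the projection of $h$ to the common coordinates.

Let $D$ be the set of dyadic rationals in $[0,1]$, and let $\pi_m$ be the partition of $(0,1]$ into $2^m$ equal intervals $(s,t]$. We write $\1_{(s,t]}$ for the indicator of $\{s<\tau\le t\}$.

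\begin{definition}
A \emph{frame} is a probability space with a filtration $(\cF_t)_{t\in D}$, $\sigma$-fields $\cG\subset\cF:=\cF_1$ and $\cC\subset\cP$, a random variable $\tau$, and a linear isometry $I\colon L^2(\cP;\ell^2(\mathbb L))\to L^2(\cF)$. We put
\[
\cG_t:=\cF_t\cap\cG,\qquad\cH_t:=\cF_t\vee\cG,\qquad Y_\tau:=E[Y\mid\cP],
\]
and call an integrand \emph{elementary} if it is bounded and has finitely many nonzero coordinates. The following properties are required.
\begin{enumerate}
\item[\textup{(F1)}] $\cF_0$ is trivial and $\cF\vee\cP$ is the whole $\sigma$-field. The variable $\tau$ is uniform on $(0,1]$, $\cC$-measurable and independent of $\cF$. The conditional expectations given $\cF_t$ and $\cG$ commute.
\item[\textup{(F2)}] For $Y\in L^2(\cF)$,
\[
\Big\|E[Y\mid\cP]-\sum_{(s,t]\in\pi_m}E[Y\mid\cF_s]\1_{(s,t]}\Big\|_2\le2^{-m/2}\|Y\|_2,
\]
and the same holds with $(\cC,\cG_s)$ in place of $(\cP,\cF_s)$.
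\item[\textup{(F3)}] $E[I(h)\mid\cF_t]=I(h\1_{(0,t]})$ and $E[I(h)\mid\cG]=I(E[h^c\mid\cC])$. For $Y\in L^\infty(\cF_t)$, we have $I(Yh\1_{(t,1]})=YI(h\1_{(t,1]})$.
\item[\textup{(F4)}] For elementary $g,h$, we have $E[I(h\1_{(s,t]})^4]\le C_h(t-s)^2$ and
\[
I(g)I(h)=I\big(I(g)_\tau h+I(h)_\tau g\big)+E[\langle g,h\rangle\mid\cF].
\]
Moreover, $\cE(g):=\exp(\ii I(g)+\frac12E[|g|^2\mid\cF])$ satisfies
\[
\cE(g)=1+\ii I(\cE(g)_\tau g),\qquad E[\cE(g)\mid\cF_t]=\cE(g\1_{(0,t]}).
\]
\end{enumerate}
\end{definition}

Operators and pairings are extended to complex variables by (bi)linearity. Note that $Y_\tau$ is $\cF\vee\sigma(\tau)$-measurable for $Y\in L^2(\cF)$, by (F2).

The space $\Sigma_\infty$ is a frame, with $I(h)=\sum_l\int_0^1h^l\,dZ^l$, once we replace $\cF^\infty_0$ by the trivial $\sigma$-field. Indeed, $Y_\tau$ is the martingale closed by $Y$, evaluated at time $\tau$. Property (F2) is the orthogonality of martingale increments, and (F3) and (F4) are standard stochastic calculus.

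Fix a free ultrafilter $\mathfrak u$ on $\N$. We use the ultraproduct, or Loeb space, of a sequence of probability spaces \cite{Loeb,FK,ES}. This is a probability space with a surjective unital algebra homomorphism $(Y_n)\mapsto[Y_n]$ from the uniformly bounded sequences of random variables onto its $L^\infty$, such that $E\,[Y_n]=\ulim E\,Y_n$. For any $\sigma$-fields $\cN^n$, the classes of $\cN^n$-measurable sequences form $L^\infty(\cN)$ for a $\sigma$-field $\cN$, and
\[
E\big[[Y_n]\mid\cN\big]=\big[E[Y_n\mid\cN^n]\big].
\]
The notation extends by truncation to sequences bounded in every $L^q$, $q<\infty$. It extends to sequences with values in a compact metric space by $f([Y_n])=[f(Y_n)]$ for continuous $f$. Every $\cN$-measurable variable with values in such a space has an $\cN^n$-measurable representative with values in that space: embed it in the Hilbert cube, represent the coordinates, and apply a Borel nearest point map.

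Let $\mathfrak A$ be the ultraproduct of $(\Sigma_n)_{n\in\N}$, and $\mathfrak B$ that of the constant sequence $\Sigma_\infty$. In both, define $\cF_t$ for $t>0$, $\cG$, $\cP$, $\cC$ and $\tau$ as just described, let $\cF_0$ be trivial, and restrict the measure to $\cF\vee\cP$. For bounded predictable $h_n$, put $I([h_n]e_l):=[\int h_n\,dZ^l]$.

Both spaces are frames, since the defining relations pass to the ultralimit. For $\mathfrak A$, two observations are needed. On the event $\{\iota\ne1\}\in\cF^n_0$, whose probability tends to one, $Z$ is a cylindrical $(\cF^n_t)$-Brownian motion. And if $l$ is not common, $E[\int h_n\,dZ^l\mid\cG^n_1]$ is an average of $n$ orthogonal variables, so it is $O(n^{-1/2})$ in $L^2$.

We stress that $\cH_t$ and $\cF\vee\cC$ are joins formed \emph{after} taking the ultraproduct. For finite $n$, the join $\cF^n_t\vee\cG^n_1$ is all of $\cF^n_1$.

For a $\sigma$-field $\cS$ in a frame, write $\cN^\cS:=\cN\cap\cS$. Let $I^*$ be the adjoint of $I$.

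\begin{definition}
A countably generated $\sigma$-field $\cS\supset\sigma(\tau)$ is \emph{closed} if
\begin{enumerate}
\item[\textup{(C1)}] $\cS$-measurability is preserved by $I$, by $I^*$, and by the conditional expectations given $\cF_t$, $\cH_t$ $(t\in D)$, $\cP$, $\cC$ and $\cF\vee\cC$;
\item[\textup{(C2)}] $(\cN_1\vee\cN_2)^\cS=\cN_1^\cS\vee\cN_2^\cS$ for the pairs $(\cF_t,\cG)$, $(\cF,\cC)$ and $(\cF,\cP)$.
\end{enumerate}
An \emph{embedding} of $\cS$ into a second frame is a map $\phi$ on the $\cS$-measurable random variables that preserves joint laws and $\tau$, and commutes with the operators in \textup{(C1)}.
\end{definition}

A closed $\sigma$-field is itself a frame, with the restricted operators. The image of an embedding is closed, and the inverse is an embedding.

Every countably generated $\sigma$-field is contained in a closed one. To see this, adjoin the images of a countable dense set under the operators in (C1). For each of these variables that is measurable for one of the joins in (C2), adjoin countably many sets from the two factors that make it measurable. Repeat this countably often.

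\begin{lemma}\label{lem:base}
The map $j\colon f(\tau,\xi,W,B,\beta)\mapsto[f(\tau,\xi,W,B,\beta)]$, for bounded Borel $f$, defines embeddings $j_{\mathfrak A}$ and $j_{\mathfrak B}$ of the frame $\Sigma_\infty$ into $\mathfrak A$ and $\mathfrak B$.
\end{lemma}

\begin{proof}
We treat $\mathfrak A$; for $\mathfrak B$ the same argument applies without error terms. Working on $\{\iota\ne1\}$, we see that $j$ preserves laws and commutes with $I$ and with conditioning on $\cF_t$ and $\cP$. By martingale representation, each $Y\in L^2(\cF^\infty_1)$ equals $f(\xi)+I(h)$. In both frames $f(\xi)$ is orthogonal to the range of $I$, so $j$ commutes with $I^*$.

Clearly $j$ maps $\cG$ into $\cG$, and hence $\cH_t$ into $\cH_t$. The orthogonal complement of $L^2(\cH_t)$ in $L^2(\cF^\infty_1)$ is spanned by $\cH_t$-measurable multiples of bounded centered functions $f$ of $(W_u-W_t)_{u\ge t}$, or of $(\xi,W)$ if $t=0$. Let $|R|\le1$ be $\cF^n_t$-measurable, and constant if $t=0$. Then $E[Rf\mid\cG^n_1]$ is an average of $n$ orthogonal bounded variables. Thus $jf\perp L^2(\cH_t)$, and $j$ commutes with conditioning on $\cH_t$. For $\cC$ this follows from (F2). Finally, all variables in the domain and in the image of $j$ are $\cF\vee\cC$-measurable.
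\end{proof}

\subsection{Independent Randomizations}

Write $\cF_{t-}:=\bigvee_{u<t}\cF_u$. Since $I$ is an isometry, $I(h\1_{(0,t]})$ is $\cF_{t-}$-measurable.

\begin{lemma}\label{lem:rich}
Let $\cR$ be a countably generated $\sigma$-field in $\mathfrak A$ or $\mathfrak B$, and let $0<t\in D$. There is a uniform random variable that is
\begin{enumerate}
\item[\textup{(i)}] $\cC$-measurable and independent of $\cR\vee\cF$,
\end{enumerate}
and there are uniform random variables that are, respectively,
\begin{enumerate}
\item[\textup{(ii)}] $\cP$-measurable and independent of $\cR\vee\cF\vee\cC$;
\item[\textup{(iii)}] $\cG_t$-measurable and independent of $\cR\vee\cF_{t-}$, provided $\cR\subset\cF$;
\item[\textup{(iv)}] $\cF_t$-measurable and independent of $\cR\vee\cF_{t-}\vee\cG$, provided $\cR\subset\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find a fair sign with these properties, since we can adjoin it to $\cR$, repeat, and use the signs as binary digits. On the $n$-th factor of the ultraproduct we construct signs $\epsilon_m$ such that, for each fixed $|Y|\le1$,
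\begin{equation}\label{eq:signs}
\limsup_{m\to\infty}\ \sup_{y,z}|E[\epsilon_mYyz]|^2\le1/n.
\end{equation}
Here $y$ and $z$ are bounded by one and range over the classes given below. In (iii) and (iv), $Y$ does not depend on $\tau$. Given \eqref{eq:signs}, take representatives of a sequence that is total in $L^2(\cR)$, and choose $m(n)$ so that the supremum is at most $2/n$ for the first $n$ of them. Then $[\epsilon_{m(n)}]$ is the required sign.

For (ii) and (iv) we use two copies of the tagged particle that are conditionally independent given the common $\sigma$-field, the second marked by a tilde. Let $O$ be the event that the tags differ, or the whole space in the mean field model. Its complement has probability at most $1/n$, and on $O$ the noises $W$ and $\tilde W$ are independent. For $\mathfrak B$, read the superscript $n$ on $\sigma$-fields as $\infty$.

(i) Here $y$ is $\cF^n_1$-measurable and $z=1$. Take the Rademacher functions of $\tau$. Then $E[\epsilon_mY\mid\cF^n_1]\to0$ in $L^2$ by Bessel's inequality.

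(ii) Here $y$ is $\cF^n_1$-measurable and $z$ is $\cC^n$-measurable. On each interval of $\pi_m$, let $\epsilon_m$ be the sign of the increment of the first coordinate of $W$ over the preceding interval, and let it be $1$ on the first interval. By Cauchy--Schwarz,
\[
|E[\epsilon_mYyz]|^2\le E[\epsilon_m\tilde\epsilon_mY\tilde Yy\tilde y]\le\frac1n+E\Big[\1_O\Big|\int_0^1\epsilon_m\tilde\epsilon_mY\tilde Y\,d\tau\Big|\Big].
\]
On $O$, the values of $\epsilon_m\tilde\epsilon_m$ on the intervals after the first are independent fair signs. Approximating $Y\tilde Y$ by step functions of $\tau$ shows that the last term tends to zero.

(iii) Put $u:=t(1-1/n)$. Here $y$ is $\cF^n_u$-measurable and $z=1$. Let $\epsilon_m$ be the signs of the increments of $\beta$ over disjoint subintervals of $(u,t]$. They are conditionally orthonormal given $\cF^n_u$, so $E[\epsilon_mY\mid\cF^n_u]\to0$ by Bessel's inequality.

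(iv) Here $y$ is $\cF^n_u$-measurable and $z$ is $\cG^n_1$-measurable. Proceed as in (iii) with the first coordinate of $W$. As in (ii), the square in \eqref{eq:signs} is at most
\[
1/n+E\big|E[\1_O\epsilon_m\tilde\epsilon_mY\tilde Y\mid\cF^n_u\vee\tilde\cF^n_u]\big|,
\]
and Bessel's inequality applies again.
\end{proof}

\subsection{The Noise Created by New Integrands}

In this subsection, $\cS$ is a closed $\sigma$-field in an arbitrary frame. We call an elementary integrand $h$ \emph{new} if $E[h\mid\cS\vee\cF]=0$, and \emph{private} if $E[h^c\mid\cF\vee\cC]=0$. Both properties are preserved under multiplication by bounded variables that are measurable for both $\cP$ and $\cF\vee\sigma(\tau)$.

\begin{lemma}\label{lem:orth}
Let $h$ be elementary and supported in $(s,1]$. If $h$ is new, then $E[I(h)\mid\cF_s\vee\cF^\cS]=0$. If $h$ is private, then $E[I(h)\mid\cH_s]=0$. If $h$ is both, then $E[I(h)\mid\cH_s\vee\cF^\cS]=0$.
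\end{lemma}

\begin{proof}
By (F3), a bounded $\cF_s$-measurable factor can be absorbed into $h$. So we only have to test against $Q\in L^\infty(\cF^\cS)$, against $\Gamma\in L^\infty(\cG)$, and against $Q\Gamma$. If $h$ is new, then $E[QI(h)]=E\langle I^*Q,h\rangle=0$ by (C1). If $h$ is private, then $E[I(h)\mid\cG]=0$ by (F3).

Now let $h$ be both. Let $(t_j)$ be the points of $\pi_m$, and put
\[
N_j:=I(h\1_{(t_{j-1},t_j]}),\qquad Q_j:=E[Q\mid\cH_{t_j}],\qquad\Gamma_j:=E[\Gamma\mid\cF_{t_j}\vee\cG^\cS].
\]
By (C1) and (C2), $Q_j$ is $\cF^\cS_{t_j}\vee\cG^\cS$-measurable. By (F1), $\cF_{t_j}$ and $\cG$ are conditionally independent given $\cG_{t_j}$, so $\Gamma_j=E[\Gamma\mid\cG_{t_j}\vee\cG^\cS]$. Hence
\[
E[Q\Gamma N_j]=E[Q_j\Gamma N_j]=E[Q_j\Gamma_jN_j]=E[(Q_j-Q_{j-1})(\Gamma_j-\Gamma_{j-1})N_j].
\]
The last step uses the first two assertions: $Q_{j-1}\Gamma_j$ is $\cH_{t_{j-1}}$-measurable, and $(Q_j-Q_{j-1})\Gamma_{j-1}$ is $\cF_{t_{j-1}}\vee\cF^\cS$-measurable. Both $(Q_j)$ and $(\Gamma_j)$ are bounded martingales, and $|N_j|\le\delta+\delta^{-3}N_j^4$. Summing over $j$ and using (F4), we get
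\[
|E[Q\Gamma I(h)]|\le\delta\|Q\|_2\|\Gamma\|_2+C\delta^{-3}2^{-m}.
\]
Let $m\to\infty$ and then $\delta\to0$.
\end{proof}

A \emph{seed} for $\cS$ is a pair $\eta=(\eta^0,\eta^1)$ of uniform variables with the properties (i) and (ii) of Lemma~\ref{lem:rich} for $\cR=\cS$. Fix a seed and $s<t$ in $D$. Let $K$ be the vector space of elementary, $\cP^\cS\vee\sigma(\eta)$-measurable integrands $g$ that are supported in $(s,t]$ and satisfy $E[g\mid\cS]=0$. They are new, because $\eta$ is independent of $\cS\vee\cF$. Let $K^c$ consist of those $g\in K$ that are $\cC^\cS\vee\sigma(\eta^0)$-measurable and satisfy $g=g^c$. Put
\[
\cW:=\sigma(I(g)\colon g\in K)\subset\cF_{t-},\qquad\cW^c:=\sigma(I(g)\colon g\in K^c)\subset\cG_t.
\]

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item[\textup{(i)}] Given $\cF_s\vee\cF^\cS$, the family $(I(g))_{g\in K}$ is centered Gaussian. The conditional variance of $I(g)$ is the $\cF^\cS_t$-measurable variable $E[E[|g|^2\mid\cS]\mid\cF]$.
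\item[\textup{(ii)}] If $Y\in L^2(\cF^\cS\vee\cW)$, then $E[Y\mid\cH_s]$ is $\cH^\cS_s\vee\cW^c$-measurable.
\item[\textup{(iii)}] For $Q\in L^\infty(\cF^\cS)$ and $g\in K$, we have $I^*(Q\cE(g))=\cE(g)_\tau(I^*Q+\ii Q_\tau g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the independence of $\eta$, the stated variance equals $E[|g|^2\mid\cF]=2\log|\cE(g)|$. It is $\cF^\cS_t$-measurable by (C1) and (F4). The integrand $\cE(g)_\tau g$ is new, so (F4) and Lemma~\ref{lem:orth} give $E[\cE(g)\mid\cF_s\vee\cF^\cS]=1$. This identifies the conditional characteristic function.

(ii) Let $K^{\rm pr}$ be the space of private elements of $K$. We claim that
\begin{equation}\label{eq:split}
\cW\subset\cF^\cS\vee\cW^c\vee\sigma(I(g)\colon g\in K^{\rm pr}).
\end{equation}
By density, it suffices to consider $g=q\chi(\eta)e_l$, where $q\in L^\infty(\cP^\cS)$ is supported in $(s,t]$ and $\chi$ is bounded and centered. This is private if $l$ is not common or if $E[\chi(\eta)\mid\eta^0]=0$. So we may assume that $l$ is common and $\chi=\chi(\eta^0)$.

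Put $\bar q:=E[q\mid\cF\vee\cC]$. For $Y\in L^\infty(\cF)$ and $c\in L^\infty(\cC)$, the variable $E[Yc\mid\cP]=Y_\tau c$ is $\cF\vee\cC$-measurable. Hence the conditional expectations given $\cP$ and $\cF\vee\cC$ commute, and $\bar q$ is $\cP^\cS$-measurable. It follows that $(q-\bar q)\chi(\eta^0)e_l\in K^{\rm pr}$. By (C2) and (F2), $\bar q=E[\bar q\mid\cP]$ is an $L^2$-limit of sums of terms $Yc\1_{(u,t]}$ with $s\le u<t$, $Y\in L^\infty(\cF^\cS_u)$ and $c\in L^\infty(\cC^\cS)$. For such a term,
\[
I\big(Yc\1_{(u,t]}\chi(\eta^0)e_l\big)=Y\,I\big(c\1_{(u,t]}\chi(\eta^0)e_l\big)
\]
is $\cF^\cS\vee\cW^c$-measurable. This proves \eqref{eq:split}.

Consequently, the products $Q\Gamma\cE(g)$ with $Q\in L^\infty(\cF^\cS)$, $\Gamma\in L^\infty(\cW^c)$ and $g\in K^{\rm pr}$ are total in $L^2(\cF^\cS\vee\cW)$. By the last part of Lemma~\ref{lem:orth}, $E[\cE(g)\mid\cH_s\vee\cF^\cS]=1$. Thus $E[Q\Gamma\cE(g)\mid\cH_s]=\Gamma E[Q\mid\cH_s]$, which has the required measurability.

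(iii) For elementary $h$, property (F4) yields
\[
\cE(g)I(h)=I(\cE(g)_\tau h)+\ii I\big(I(h)_\tau\cE(g)_\tau g\big)+\ii E[\cE(g)_\tau\langle g,h\rangle\mid\cF].
\]
Multiply by $Q$ and take expectations. The middle term vanishes, because $I(h)_\tau\cE(g)_\tau I^*Q$ is $\cS\vee\cF$-measurable and $g$ is new. The other two terms give $E\langle\cE(g)_\tau(I^*Q+\ii Q_\tau g),h\rangle$.
\end{proof}

\subsection{Extension of Embeddings}\label{sec:ext}

\begin{proposition}\label{prop:ext}
Let $\phi$ embed a closed $\sigma$-field $\cS$ of one of the frames $\mathfrak A,\mathfrak B$ into the other. For every countably generated $\cR$, the map $\phi$ extends to an embedding of a closed $\sigma$-field $\cT\supset\cS\vee\cR$.
\end{proposition}

\begin{proof}
Objects in the target frame carry a prime, and $\cS':=\phi(\cS)$. By Lemma~\ref{lem:rich}, there is a closed $\cT$ that contains $\cS\vee\cR$ and a seed for $\cS$. \emph{From now on, unprimed objects refer to the frame $\cT$.} In particular, all unprimed $\sigma$-fields are countably generated.

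\smallskip
{\em Step 1: A generating seed.} Let $\cF^\flat\subset\cP$ be generated by $\tau$ and the variables $Y\1_{(u,1]}$ with $u\in D$ and $Y\in L^\infty(\cF_u)$. Define $\cG^\flat\subset\cC$ in the same way from $(\cG_u)$.

Suppose that $\cN_1\subset\cN_2$ and that $\cN_2$ contains a uniform variable independent of $\cN_1$. Then $\cN_2$ is generated by $\cN_1$ and one such variable. Indeed, a real generator of $\cN_2$ has a continuous conditional distribution function given $\cN_1$, and we may evaluate this function at the generator. Apply this to
\[
\cC^\cS\vee\cG^\flat\subset\cC\qquad\text{and}\qquad\cP^\cS\vee\cF^\flat\vee\cC\subset\cP,
\]
and call the resulting variables $\eta^0$ and $\eta^1$. Then
\begin{equation}\label{eq:gen}
\cP=\cP^\cS\vee\cF^\flat\vee\sigma(\eta),\qquad\cT=\cP^\cS\vee\cF\vee\sigma(\eta).
\end{equation}

We check that $\eta$ is a seed. Let $\chi$ be bounded and centered, $q\in L^\infty(\cP^\cS)$, $Y\in L^\infty(\cF)$ and $c\in L^\infty(\cC)$. By (F2), $E[\chi(\eta^1)qcY]=E[\chi(\eta^1)qcY_\tau]=0$. In $E[\chi(\eta^0)qY]$ we can replace $q$ by $E[q\mid\cF\vee\cC]$, so by (C2) it suffices to treat $\cC^\cS$-measurable $q$. We can then replace $Y$ by the $\cG^\flat$-measurable variable $E[Y\mid\cC]$, and the expectation vanishes.

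Choose a seed $\eta'$ for $\cS'$. Extend $\phi$ to a law preserving map $\psi$ on $\cS\vee\sigma(\eta)$ by $\psi\eta:=\eta'$. For every interval, $\psi$ maps $K$ and $K^c$ onto their primed versions.

\smallskip
{\em Step 2: Construction along a partition.} Fix $m$. We define $\psi=\psi_m$ on $\cF$ by induction over the intervals $(s,t]\in\pi_m$. Suppose that $\psi$ is defined and law preserving on $\cF^\cS\vee\cF_s$, agrees with $\phi$ on $\cF^\cS$, and satisfies
\begin{equation}\label{eq:adapt}
\psi(\cF_s)\subset\cF'_s,\qquad\psi(\cG_s)\subset\cG'_s.
\end{equation}
For $s=0$ this is trivial. Put
\[
\cD:=\cF_s\vee\cF^\cS_t\vee\cW\subset\cF_t,\qquad\cD^c:=\cG_s\vee\cG^\cS_t\vee\cW^c\subset\cG_t.
\]
Take $\zeta^0$ and $\zeta^1$ in the target frame as in Lemma~\ref{lem:rich} (iii) and (iv), for the $\sigma$-field $\phi(\cF^\cS)$. We extend $\psi$ in three stages.

First, set $\psi I(g):=I'(\psi g)$ for $g\in K$. By Lemma~\ref{lem:step}~(i), applied in both frames, this preserves laws on $\cF^\cS\vee\cD$.

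Second, we claim that $\cG_t$ and $\cF^\cS\vee\cD$ are conditionally independent given $\cD^c$. For $Y\in L^2(\cF^\cS\vee\cD)$, Lemma~\ref{lem:step}~(ii) shows that $E[Y\mid\cH_s]$ is $\cF_s\vee\cG^\cS\vee\cW^c$-measurable. If $R,\Gamma,\Gamma_1$ are bounded and measurable for these three $\sigma$-fields, then
\[
E[R\Gamma\Gamma_1\mid\cG_t]=E[R\mid\cG_s]\,E[\Gamma\mid\cG_t]\,\Gamma_1.
\]
So $E[Y\mid\cG_t]$ is $\cD^c$-measurable, which is the claim. Let $y$ and $d$ be real generators of $\cG_t$ and $\cD^c$, and let $f(d,\cdot)$ be the conditional quantile function of $y$ given $d$. Then $\psi y:=f(\psi d,\zeta^0)$ is $\cG'_t$-measurable, and the extended map preserves laws.

Third, by (C1), $\cF_t$ and $\cF^\cS$ are conditionally independent given $\cD\vee\cG_t$. We realize a generator of $\cF_t$ in the same way, from $\psi(\cD\vee\cG_t)$ and $\zeta^1$. Now \eqref{eq:adapt} holds at $t$, and
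\begin{equation}\label{eq:incl}
\psi(\cF_t)\subset\psi(\cD\vee\cG_t)\vee\sigma(\zeta^1)\subset\psi(\cD)\vee\sigma(\zeta^0,\zeta^1).
\end{equation}
The pair $(\zeta^0,\zeta^1)$ is independent of $\phi(\cF^\cS)\vee\cF'_{t-}$, which contains $\psi(\cD)$. Therefore
\begin{equation}\label{eq:star}
E'[\psi Y\mid\phi(\cF^\cS)\vee\cF'_{t-}]=\psi E[Y\mid\cD],\qquad Y\in L^2(\cF_t).
\end{equation}

After the last interval, $\psi$ is defined on $\cF$. For bounded $\cF$-measurable $Y$ and bounded $\cS$-measurable $q$,
\[
E[Yq]=E\big[YE[q\mid\cF]\big]=E'\big[\psi Y\,E'[\phi q\mid\cF']\big]=E'[\psi Y\,\phi q].
\]
Together with the independence of the seeds, this shows that the definitions combine to a law preserving map $\psi_m$ on all of $\cT$.

\smallskip
{\em Step 3: Conditional expectations.} Let $(s,t]\in\pi_m$. The products
\begin{equation}\label{eq:total}
RQ\cE(g),\qquad R\in L^\infty(\cF_s),\quad Q\in L^\infty(\cF^\cS_t),\quad g\in K,
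\end{equation}
are total in $L^2(\cD)$. By Lemma~\ref{lem:step}~(i), such a product has conditional expectation $RE[Q\mid\cF_s]$ given $\cF_s$, and the corresponding formula holds for its image. With \eqref{eq:star}, we get $E'[\psi Y\mid\cF'_s]=\psi E[Y\mid\cF_s]$ for all $Y\in L^2(\cF_t)$.

For $Y\in L^2(\cH_t)$, the variable $\psi Y$ is measurable for $\psi(\cH_s)\vee\phi(\cF^\cS)\vee\cW'\vee\sigma(\zeta^1)$ by \eqref{eq:incl}. Also $\psi(\cH_s)\subset\cH'_s$. Integrate out $\zeta^1$, which is independent of $\cH'_s\vee\phi(\cF^\cS)\vee\cW'$, and apply Lemma~\ref{lem:step}~(ii) in the target frame. This shows that $E'[\psi Y\mid\cH'_s]$ is $\psi(\cH_s)$-measurable, and hence equal to $\psi E[Y\mid\cH_s]$. By the tower property, $\psi_m$ commutes on $L^2(\cF)$ with conditioning on $\cF_t$ and $\cH_t$, for every point $t$ of $\pi_m$.

By \eqref{eq:gen}, the products $Yq\chi_0\chi_1$ are total in $L^2(\cT)$, where $Y\in L^\infty(\cF)$, $q\in L^\infty(\cP^\cS)$, and $\chi_j$ is a bounded function of $\eta^j$. Their conditional expectations given $\cF$, $\cF\vee\cC$ and $\cP$ are
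\[
YE[q\mid\cF]\,E[\chi_0]E[\chi_1],\qquad YE[q\mid\cF\vee\cC]\,\chi_0E[\chi_1],\qquad Y_\tau q\chi_0\chi_1,
\]
and the same formulas hold in the target frame. So $\psi_m$ commutes with the first two operators. Moreover, (F2) gives $\|\psi_m(Y_\tau)-(\psi_mY)_\tau\|_2\le2^{1-m/2}\|Y\|_2$. To condition on $\cC$, first condition on $\cF\vee\cC$. By (C2), this leaves products $Yc\chi_0$ with $c\in L^\infty(\cC^\cS)$, to which the second part of (F2) applies. Altogether, for every conditional expectation $T$ in (C1),
\begin{equation}\label{eq:asym}
\|T'\psi_mY-\psi_mTY\|_2\to0\quad\text{as }m\to\infty,\qquad Y\in L^2(\cT).
\end{equation}

\smallskip
{\em Step 4: Stochastic integrals.} By \eqref{eq:gen}, the integrands $Y\1_{(u,1]}h$ are total, where $Y\in L^\infty(\cF_u)$ and $h$ is elementary and $\cP^\cS\vee\sigma(\eta)$-measurable. Let $u$ be a point of $\pi_m$. Then $\1_{(u,1]}h$ is the sum of $\1_{(u,1]}E[h\mid\cS]$ and of elements of the spaces $K$ attached to $\pi_m$. By (F3) and the construction, $\psi_m$ commutes with $I$ on $Y\1_{(u,1]}h$. Hence \eqref{eq:asym} also holds for the operators $T=I(E[\,\cdot\mid\cP]e_l)$.

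Next we show that, for $Y\in L^2(\cF)$,
\begin{equation}\label{eq:kernel}
I^*Y=0\quad\Longrightarrow\quad(I')^*\psi_mY=0.
\end{equation}
Fix $(s,t]\in\pi_m$. For $\bar Y\in L^2(\cD)$, put $\bar h:=\1_{(s,t]}I^*\bar Y$. We claim that
\begin{equation}\label{eq:claim}
\1_{(s,t]}(I')^*\psi\bar Y=\psi\bar h\qquad\text{and}\qquad I(\bar h)\in L^2(\cD).
\end{equation}
It suffices to check this for the products \eqref{eq:total}. For these, (F3) and Lemma~\ref{lem:step}~(iii) give
\[
\bar h=\1_{(s,t]}R\,\cE(g)_\tau(I^*Q+\ii Q_\tau g),
\]
and the same formula holds in the target frame. By (F2) and (F4), $\cE(g)_\tau$ is a limit of step processes with values $\cE(g\1_{(0,u]})$, and $g\1_{(0,u]}\in K$. Thus $\psi(\cE(g)_\tau)=\cE'(\psi g)_\tau$, which gives the first part of \eqref{eq:claim}. Replacing $\cE(g)_\tau$ and $Q_\tau$ by their bounded step approximations and using (F3) gives the second.

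Now let $I^*Y=0$ and $\bar Y:=E[Y\mid\cD]$. By \eqref{eq:claim},
\[
\|\bar h\|_2^2=E[\bar YI(\bar h)]=E[YI(\bar h)]=0.
\]
If $h'$ is any integrand of the target frame supported in $(s,t]$, then $I'(h')$ is $\cF'_{t-}$-measurable. So Step 3, \eqref{eq:star} and \eqref{eq:claim} give $E'[\psi Y\,I'(h')]=E'[\psi\bar Y\,I'(h')]=0$. This proves \eqref{eq:kernel}.

\smallskip
{\em Step 5: Diagonalization.} Choose a countable set of bounded variables that is dense in $L^2(\cT)$ and contains a dense subset of $L^2(\cS)$. For $Y,\tilde Y$ in this set, consider the following countably many requirements on a map $\psi$.
\begin{enumerate}
\item[(a)] All mixed moments are preserved, and $\|\psi Y-\phi Y\|_2=0$ if $Y$ is $\cS$-measurable.
\item[(b)] $\|T'\psi Y-\psi\tilde Y\|_2\le\|TY-\tilde Y\|_2$, where $T$ is $I(E[\,\cdot\mid\cP]e_l)$ or the conditional expectation given $\cF_t$, $\cG$, $\cP$ or $\cC$.
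\item[(c)] $\sup|E'[(\psi Y)y_1y_2]|\le\|E[Y\mid\cN_1\vee\cN_2]\|_2$ for $(\cN_1,\cN_2)=(\cF_t,\cG)$ and $(\cF,\cC)$. The supremum is over $\cN'_j$-measurable $y_j$ with $|y_j|\le1$.
\item[(d)] $\sup|E'[(\psi Y)I'(he_l)]|\le\|I^*E[Y\mid\cF]\|_2$. The supremum is over $\cP'$-measurable $h$ with $|h|\le1$.
\end{enumerate}
The map $\psi_m$ meets each requirement up to a defect that tends to zero as $m\to\infty$. For (d), decompose $E[Y\mid\cF]$ along the range of $I$ and the kernel of $I^*$, and use \eqref{eq:kernel}.

Write $\psi_mY=[Y_{m,n}]$ with $|Y_{m,n}|\le\|Y\|_\infty$. Every expression in (a)--(d) that involves $\psi_m$ is the ultralimit of the same expression for these representatives on the $n$-th factor. This is why the joins are tested by products in (c). So the defect in the $r$-th requirement has the form $\ulim d_{r,n}(m)$ with $d_{r,n}(m)\ge0$. Choose $m(n)$ minimizing $\sum_r2^{-r}(1\wedge d_{r,n}(m))$ up to $1/n$. Comparing with each fixed $m$ shows that
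\[
\psi_\infty Y:=[Y_{m(n),n}]
\]
meets all requirements exactly.

By (a), $\psi_\infty$ determines a law preserving extension of $\phi$ to $\cT$, and (b)--(d) extend to $L^2(\cT)$ by continuity. By (b), it commutes with $I$ and with conditioning on $\cF_t,\cG,\cP,\cC$. Consequently, it maps $L^2(\cH_t)$, $L^2(\cF\vee\cC)$ and the range of $I$ into their primed versions. By (c) and (d), it does the same for the orthogonal complements. So it commutes with the remaining operators in (C1), and is an embedding.
\end{proof}

\subsection{Transfer of the State Equation and Proof of Theorem \ref{thm:main} (i)}\label{sec:state}

Call an embedding from $\mathfrak A$ to $\mathfrak B$ \emph{admissible} if it extends $j_{\mathfrak B}\circ j_{\mathfrak A}^{-1}$. We say that it \emph{matches} two sequences $\alpha^{(n)}\in\cA^n$ and $\alpha'^{(n)}\in\cA^\infty$ if $[\alpha^{(n)}]$ is in its domain and is mapped to $[\alpha'^{(n)}]$. Here controls are viewed as $F$-valued random variables on $\Sigma_n$ and $\Sigma_\infty$.

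A \emph{rule} $Y$ assigns to each $n\le\infty$ and $\alpha\in\cA^n$ a random variable $Y^n(\alpha)$ on $\Sigma_n$, with values in a fixed Polish metric space $E$. We call it \emph{transferable} if the laws of all these variables are tight and if, whenever an admissible $\phi$ matches two sequences,
\begin{equation}\label{eq:transfer}
\phi\big[f(Y^n(\alpha^{(n)}))\big]=\big[f(Y^\infty(\alpha'^{(n)}))\big],\qquad f\in C_b(E).
\end{equation}
This includes that the left-hand side is defined. We call the rule \emph{$p$-transferable} if, in addition, the $p$-th powers of the distances to a fixed point are uniformly integrable.

By tightness, the Stone--Weierstrass theorem and truncation, it suffices to check \eqref{eq:transfer} for a family of functions $f$ that separates points. This gives the following facts.
\begin{enumerate}
\item[(T1)] The rules $\tau$, $\xi$ and $\alpha$ are $p$-transferable. Transferability passes to finite tuples, to continuous images, and to limits in probability that are uniform in $n$ and $\alpha$.
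\item[(T2)] If $Y$ is $p$-transferable, so are its conditional laws given $\cF^n_1$, $\cG^n_1$ or $\cC^n$, as rules in $\W^p(E)$.
\item[(T3)] If $h$ is real, predictable, uniformly bounded and transferable, then $\int_0^\cdot h\,ds$ and $\int_0^\cdot h\,dZ^l$ are $p$-transferable in $C([0,1])$.
\end{enumerate}
For (T2), use the functions $m\mapsto\int f\,dm$ and the fact that $\phi$ commutes with these conditional expectations. As for tightness, there is a function $G\ge0$ on $E$ with compact sublevel sets, growing faster than the $p$-th power of the distance, such that $E[G(Y)]$ is uniformly bounded. The sets $\{m\colon\int G\,dm\le R\}$ are compact in $\W^p(E)$, and Markov's inequality applies. Uniform integrability is preserved by conditional expectations. For (T3), use Kolmogorov's criterion, the Burkholder inequality, and the values at $t\in D$, which in the ultraproducts are $E[h\1_{(0,t]}\mid\cF]$ and $I(h\1_{(0,t]}e_l)$.

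\begin{lemma}\label{lem:state}
Equations \eqref{eq:n} and \eqref{eq:mf} are well-posed, and the rules $X$, $\theta$, $M$ and $\mu$ are $p$-transferable.
\end{lemma}

\begin{proof}
Let $X^{(0)}:=S_\cdot\xi$ and $X^{(j+1)}:=S_\cdot\xi+\Phi(\theta^{(j)})$. Here $\Phi(\theta)$ is the sum of the two integrals in \eqref{eq:mf}, and
\[
\theta^{(j)}:=\big(\tau,X^{(j)}_{\cdot\wedge\tau},\alpha,\Law(X^{(j)}_{\cdot\wedge\tau},\alpha\mid\cC^n)\big).
\]
By \eqref{eq:max} and Condition~\ref{cond}, the functions $\delta_j(t):=E\|X^{(j+1)}_{\cdot\wedge t}-X^{(j)}_{\cdot\wedge t}\|^p$ satisfy $\delta_0\le C$ and $\delta_j(t)\le C\int_0^t\delta_{j-1}(s)\,ds$, with $C$ independent of $n$ and $\alpha$. So the iterates converge in $L^p$ to a solution, uniformly in $n$ and $\alpha$. The same estimate gives uniqueness.

Suppose that $X^{(j)}$ is $p$-transferable. By (T1) and (T2), so is $\theta^{(j)}$. By Lemma~\ref{lem:app}~(i), $\Phi(\theta^{(j)})$ is a uniform $L^p$-limit of finite sums of processes
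\[
\int_0^tS_{t-s}x\,dN_s=N_tx+\int_0^tN_sS_{t-s}Ax\,ds,
\]
where $x\in D(A)$ and $N$ is an integral as in (T3) with $h=f(\theta^{(j)})$, $f\in C_b(\Theta)$. The right-hand side is a bounded linear function of $N$. Hence $X^{(j+1)}$ is $p$-transferable, and so is the limit $X$. Finally, $M=\Law(\tau,\alpha\mid\cF^n_1)$, and (T1) and (T2) give the remaining claims.
\end{proof}

Tightness and uniform integrability for $\mu$ are exactly Theorem~\ref{thm:main}~(i). \qed

\subsection{Proof of Theorem \ref{thm:main} (ii)}

We show by induction over Definition~\ref{def:obs} that, whenever an admissible embedding $\phi$ matches two sequences,
\begin{equation}\label{eq:ind}
\ulim V^n(\alpha^{(n)})=\ulim V^\infty(\alpha'^{(n)}).
\end{equation}
The ultralimits exist by compactness. For $V=\Lambda$, take expectations in \eqref{eq:transfer} with $Y=\mu$. Continuous maps clearly preserve \eqref{eq:ind}.

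Assume the assertion for $V$, and consider $\mathsf R_{r,s}V$. For nonempty subsets $E_n$ of a compact metric space, the Hausdorff ultralimit of their closures is $\{\ulim x_n\colon x_n\in E_n\}$. So a point of the left-hand set has the form $\ulim V^n(\tilde\alpha^{(n)})$, where $\tilde\alpha^{(n)}$ differs from $\alpha^{(n)}$ only in component $r$ after time $s$.

By Proposition~\ref{prop:ext}, we can extend $\phi$ so that $[\tilde\alpha^{(n)}]$ is in its domain. The image of the $r$-th component is $F_r$-valued and $\cP'$-measurable, and it is $\cC'$-measurable if $r$ is common. It agrees with $[\alpha_r'^{(n)}]$ on $\{\tau\le s\}$. Choose predictable representatives of the corresponding kind, and substitute them for $\alpha_r'^{(n)}$ after time $s$. This gives controls $\tilde\alpha'^{(n)}\in\cA^\infty$ that are matched with $\tilde\alpha^{(n)}$. By the induction hypothesis, our point equals $\ulim V^\infty(\tilde\alpha'^{(n)})$, and so belongs to the right-hand set. For the reverse inclusion, extend $\phi^{-1}$ instead. This proves \eqref{eq:ind}.

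For $\alpha\in\cA^\infty$, the embedding $j_{\mathfrak B}\circ j_{\mathfrak A}^{-1}$ from Lemma~\ref{lem:base} matches $(\alpha^{[n]})$ with the constant sequence $\alpha$. Thus $\ulim V^n(\alpha^{[n]})=V^\infty(\alpha)$. Since this holds for every free ultrafilter, the sequence converges. \qed

\subsection{Deviations of a Single Follower}

It remains to supply the estimate used for Theorem~\ref{thm:stack}. The comparison with a deviation in a frozen environment follows \cite{L16}.

\begin{lemma}\label{lem:regret}
In the setting of Theorem~\ref{thm:stack}, $\sup_{\alpha\in\cA^n}|\varrho^n(\alpha)-\hat\varrho^n(\alpha)|\to0$.
\end{lemma}

\begin{proof}
Both regrets are suprema over $\tilde\alpha_2=(\tilde\alpha^i_2)_{i\le n}$ of averages over $i$. It suffices to compare these averages along arbitrary sequences of controls $\alpha,\tilde\alpha_2$.

Let $(Y^{i,j})_{j\le n}$ be the states when follower $i$ alone switches to $\tilde\alpha^i_2$. Put $X^{i,j}:=X^j$ for $j\ne i$ and $X^{i,i}:=\tilde X^i$. Let $m^i_s$ be the empirical distribution of the stopped paths $(X^{i,j})_{j\le n}$ and the switched actions. It differs from $m_s$ in one atom. So the $p$-th power of their Wasserstein distance, averaged over $i$ and $s$, has expectation $O(1/n)$.

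The family $(X^{i,j})_{j\le n}$ solves the same system as $(Y^{i,j})_{j\le n}$, except that the coefficients are evaluated at $m$ instead of $m^i$. Draw $(i,j)$ uniformly from all pairs, or uniformly from the diagonal. In both cases, Lemma~\ref{lem:state} for the doubled system and Lemma~\ref{lem:app}~(ii) show that the resulting residual tends to zero in $L^p$. Apply \eqref{eq:max}, Condition~\ref{cond}~(iii) and Gronwall's lemma, first to the average over all pairs and then to the diagonal. This yields
\[
\frac1{n^2}\sum_{i,j}E\|Y^{i,j}-X^{i,j}\|^p+\frac1n\sum_iE\|Y^{i,i}-\tilde X^i\|^p\to0.
\]
Since $g$ is bounded and continuous and $(\tilde X^\iota,\tilde M^\iota,\mu^n)$ is tight, the two averaged payoffs differ by $o(1)$.
\end{proof}

\appendix
\section{Uniform Approximation of Stochastic Convolutions}

Let $\Xi$ be predictable with values in $L(U,H)$. The factorization method \cite[Section~5.3]{DZ} and the Burkholder inequality bound the $p$-th moment of the supremum of its stochastic convolution on $[0,t]$ by
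\[
C\int_0^tE\Big(\int_0^vu^{-2\gamma}\|S_u\Xi_{v-u}\|^2_{\rm HS}\,du\Big)^{p/2}dv.
\]
By Minkowski's inequality, we obtain
\begin{equation}\label{eq:max}
E\sup_{v\le t}\Big\|\int_0^vS_{v-s}\Xi_s\,d(W,B)_s\Big\|_H^p
\le C\Big(\int_0^1u^{-2\gamma}\Big(E\int_0^t\|S_u\Xi_s\|^p_{\rm HS}\,ds\Big)^{2/p}du\Big)^{p/2}.
\end{equation}
Drift terms are estimated by H\"older's inequality. As above, $\Phi(\theta)$ denotes the sum of the two integrals in \eqref{eq:mf}.

\begin{lemma}\label{lem:app}
Assume Condition~\ref{cond}~\textup{(i)} and \textup{(ii)}. Let $\mathscr X$ be a family of predictable $\Theta$-valued processes, possibly on different spaces. Suppose that, under $P\otimes dt$, their laws are tight and the variables $w(\theta)^p$ are uniformly integrable.
\begin{enumerate}
\item[\textup{(i)}] Uniformly in $\theta\in\mathscr X$, the process $\Phi(\theta)$ is an $L^p$-limit in $\Omega$ of finite sums of terms
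\[
\int_0^\cdot S_{\cdot-s}x\,f(\theta_s)\,ds\quad\text{and}\quad\int_0^\cdot S_{\cdot-s}x\,f(\theta_s)\,dZ^l_s,
\]
where $x\in D(A)$, $f\in C_b(\Theta)$ and $l$ do not depend on $\theta$.
\item[\textup{(ii)}] If $\theta_n\in\mathscr X$, and $\tilde\theta_n$ are predictable with $E\int_0^1d_\Theta(\theta_n,\tilde\theta_n)^p\,dt\to0$, then $E\|\Phi(\theta_n)-\Phi(\tilde\theta_n)\|^p\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $\sigma$; the argument for $b$ is the same without the variable $u$.

(i) Take increasing compact sets $\Theta_j$ whose complements have uniformly vanishing mass. Choose finitely many points $z_{j,i}\in\Theta_j$ and continuous functions $f_{j,i}\ge0$, supported within distance $1/j$ of $z_{j,i}$, whose sum is at most $1$ and equals $1$ on $\Theta_j$. Put $\sigma_j:=\sum_if_{j,i}\,\sigma(z_{j,i})$.

Since $w$ is Lipschitz, $\|S_u\sigma_j\|_{\rm HS}\le C\kappa(u)w$. For fixed $u$, we have $S_u\sigma_j\to S_u\sigma$ uniformly on each of the compact sets. By uniform integrability, for almost every $u$,
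\[
\sup_{\theta\in\mathscr X}E\int_0^1\|S_u(\sigma-\sigma_j)(\theta_s)\|^p_{\rm HS}\,ds\to0.
\]
The left-hand side is at most $C\kappa(u)^p$. So dominated convergence in \eqref{eq:max} allows us to replace $\sigma$ by $\sigma_j$. Again by \eqref{eq:max}, we can restrict each $\sigma(z_{j,i})$ to finitely many coordinates, and then approximate its columns by elements of $D(A)$.

(ii) The variables $w(\tilde\theta_n)^p$ are uniformly integrable for large $n$. By tightness and continuity, $S_u\sigma(\theta_n)-S_u\sigma(\tilde\theta_n)\to0$ in $L^p(P\otimes dt)$ for almost every $u$. Conclude by dominated convergence in \eqref{eq:max}.
\end{proof}

\end{document}
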